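\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\widetilde{\varepsilon}}
\newcommand{\Q}{\overline{\Phi}}

\title{A short proof of the Cram\'er moderate deviation expansion for martingales under a one-sided Sakhanenko condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Grama and Liu obtained a Cram\'er moderate deviation expansion for martingales whose differences satisfy a one-sided Sakhanenko condition of order $2+\rho$, $\rho\in(0,1]$. We give a short, self-contained proof of their theorem, with the same range and the same remainder. The hard step of the known proof is a Berry--Esseen bound under the conjugate measure. We obtain it by checking that one explicit function of the martingale and of its remaining variance is a supermartingale.
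\end{abstract}

\section{Introduction}

Let $S_n$ be a sum of $n$ independent copies of a centered random variable with unit variance and a finite exponential moment, and let $\Phi$ be the standard normal distribution function. By a classical theorem of Cram\'er \cite{C38},
\begin{equation}\label{cramer}
\ln\frac{\PP(S_n>x\sqrt n)}{1-\Phi(x)}=O\Big(\frac{1+x^3}{\sqrt n}\Big),\qquad 0\le x=o(\sqrt n).
\end{equation}
Grama and Haeusler \cite{GH00} carried Cram\'er's method over to martingales with bounded differences. Fan, Grama and Liu reached the full range of \eqref{cramer}, first under a conditional Bernstein condition \cite{FGL13}, and then with only $2+\rho$ moments on the left and an exponential moment on the right \cite{FGL20}. For later developments, see Fan and Shao \cite{FS}, who weaken the assumption on the conditional variance, and Fang, Koike and Su \cite{FKS}, who treat bounded vector-valued differences through Wasserstein bounds, at the cost of a logarithm.

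The proof in \cite{FGL20} rests on a Berry--Esseen bound under the conjugate measure, which is proved in a separate supplement by refining \cite[Lemma 3.1]{FGL13}. Bounds of this kind are obtained by the method of Bolthausen \cite{B82}; see also \cite{GH00,F19}. One smooths the indicator function and expands the Gaussian potential $\Phi(y/\sqrt t)$ along the martingale, $t$ being the remaining variance. The remainders are grouped by stopping times and estimated in terms of the unknown Kolmogorov distance itself, and the resulting inequality is then solved.

In this paper the remainders are absorbed pointwise instead. With $z=y/\sqrt t$ and $\varphi=\Phi'$, we show that
\begin{equation}\label{barrier}
U(y,t)=\Phi(z)+A(t)\,\varphi(z)+\frac{\beta(t)}{1+z^2}
\end{equation}
gives a supermartingale, for explicit functions $A$ and $\beta$. Comparing its initial and final values yields the Berry--Esseen bound. No smoothing lemma, stopping time or inequality for the unknown distance is needed. The rest of the proof also becomes shorter. A single second-derivative estimate controls the drift, the cumulant and the conjugate variance. The conjugate parameters are explicit, and the lower bound is not split according to their size.

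Several ingredients are borrowed. The conjugate measure is due to Esscher \cite{E32} and Cram\'er \cite{C38}, and we use it as in \cite{GH00,FGL13,FGL20}. The first term of \eqref{barrier} is Bolthausen's potential. Armstrong and Zeitouni \cite{AZ16} used perturbed self-similar solutions of parabolic equations as barriers for martingales, in a small-ball problem. Ramdas and Martinez-Taboada \cite{RM26} recently turned $\Phi(z)$ into a supermartingale by adding a term that is constant in space, in order to construct confidence intervals. Our contribution is the localized correction in \eqref{barrier}, which gives the rates of \cite{FGL20} without loss.

Section \ref{main} contains the statements and Section \ref{prelim} two elementary lemmas. The Berry--Esseen bound is proved in Section \ref{secBE}, and the expansion in Section \ref{secMD}.

Below, $C$ is an absolute positive constant and $c$ is a positive constant depending only on $\rho$; both may change from line to line. Relations between random variables hold almost surely. We write $\Q=1-\Phi$ and $u^+=\max\{u,0\}$, and $\N$ is a standard normal variable. We use the standard bounds
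\begin{equation}\label{mills}
\frac{\varphi(z)}{1+z}\le\Q(z)\le2\varphi(z),\qquad z\ge0.
\end{equation}

\section{Main results}\label{main}

Consider martingale differences $\xi_1,\dots,\xi_n$ with respect to a filtration $(\F_i)_{0\le i\le n}$, where $\F_0$ is trivial. Write $\E_{i-1}=\E[\,\cdot\,|\F_{i-1}]$, and put
\[
X_n=\sum_{i=1}^n\xi_i,\qquad s_i=\E_{i-1}\xi_i^2 .
\]
Fix $\rho\in(0,1]$, $\eps\in(0,\frac12]$ and $\delta\in[0,\frac12]$. The numbers $\eps$ and $\delta$, like the $\xi_i$, may depend on $n$. The hypotheses of \cite{FGL20} are the following.
\begin{description}
\item[(A1)] $\E_{i-1}\big[|\xi_i|^{2+\rho}e^{\xi_i^+/\eps}\big]\le\eps^\rho s_i$ for $1\le i\le n$.
\item[(A2)] $\big|\sum_{i=1}^ns_i-1\big|\le\delta^2$.
\end{description}
To treat all values of $\rho$ together, set
\[
\teps=\eps^\rho\quad\text{if }\rho<1,\qquad\qquad \teps=\eps|\ln\eps|\quad\text{if }\rho=1.
\]
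In both cases $\eps\le\eps^\rho\le2\teps$ and $\teps^{\,2}\le\eps^\rho$.

\begin{theorem}[Fan, Grama and Liu \cite{FGL20}]\label{thm}
Assume (A1) and (A2), and let $\alpha=32^{-1/\rho}/20$. Then, for all $0\le x\le\alpha/\eps$,
\begin{equation}\label{result}
\bigg|\ln\frac{\PP(X_n>x)}{1-\Phi(x)}\bigg|\le c\,\Big(x^{2+\rho}\eps^\rho+x^2\delta^2+(1+x)(\teps+\delta)\Big).
\end{equation}
\end{theorem}

This comprises both parts of the main theorem of \cite{FGL20}. It will be deduced from the next statement, in which the $s_i$ need only approximate the conditional variances.

\begin{proposition}\label{BE}
Let $\theta\ge0$. Let $\eta_1,\dots,\eta_n$ be martingale differences, and let $s_i\in[0,\eps^2]$ be any $\F_{i-1}$-measurable variables satisfying (A2). Suppose that
\begin{equation}\label{B}
\big|\E_{i-1}\eta_i^2-s_i\big|\le\theta s_i,\qquad \E_{i-1}|\eta_i|^{2+\rho}\le8\eps^\rho s_i,\qquad 1\le i\le n.
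\end{equation}
Put $Y_k=\sum_{i=1}^k\eta_i$. Then there is $c_1\ge1$, depending only on $\rho$, such that for every interval $I\subset\mathbf R$,
\[
\big|\PP(Y_n\in I)-\PP(\N\in I)\big|\le c_1(\teps+\delta+\theta).
\]
\end{proposition}

For $\theta=0$, bounds of this order are known from \cite{B82,R96,F19}. For the conjugate martingale, the bound is the one proved in the supplement to \cite{FGL20}. We use none of these results.

\section{Preliminary lemmas}\label{prelim}

Assume (A1) and (A2). Jensen's inequality gives $s_i^{1+\rho/2}\le\eps^\rho s_i$, so $s_i\le\eps^2$. For $0\le\lambda\le1/\eps$, define
\[
m_i(\lambda)=\E_{i-1}e^{\lambda\xi_i},\qquad \psi_i=\ln m_i,\qquad \Psi=\sum_{i=1}^n\psi_i .
\]
We compute $m_i$ with a regular conditional distribution of $\xi_i$, so that by (A1) it is twice continuously differentiable in $\lambda$. The conjugate probability measure is
\[
d\PP_\lambda=e^{\lambda X_n-\Psi(\lambda)}\,d\PP ,
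\]
and $\E_\lambda$ denotes its expectation. Passing from $\PP$ to $\PP_\lambda$ multiplies the conditional law of $\xi_i$ given $\F_{i-1}$ by $e^{\lambda\xi_i}/m_i(\lambda)$. The new conditional mean and variance are $\psi_i'(\lambda)$ and $\psi_i''(\lambda)$. Hence the $\eta_i=\xi_i-\psi_i'(\lambda)$ are martingale differences under $\PP_\lambda$, with sum
\[
Y_n=X_n-\Psi'(\lambda).
\]

\begin{lemma}\label{tilt}
Let $0\le\lambda\le1/\eps$ and $r(\lambda)=\delta^2+8(\lambda\eps)^\rho$. Under $\PP_\lambda$, the $\eta_i$ satisfy \eqref{B} with $\theta=r(\lambda)$. Moreover,
\begin{equation}\label{cum}
\Big|\Psi(\lambda)-\frac{\lambda^2}2\Big|\le\frac{r(\lambda)\lambda^2}2,\qquad
|\Psi'(\lambda)-\lambda|\le r(\lambda)\lambda,\qquad
\Big|\lambda\Psi'(\lambda)-\Psi(\lambda)-\frac{\lambda^2}2\Big|\le\frac{r(\lambda)\lambda^2}2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $q=(\lambda\eps)^\rho\le1$, and note that $\lambda^2s_i\le q$. Since $|e^u-1|\le\min\{1,|u|\}e^{u^+}\le|u|^\rho e^{u^+}$, condition (A1) gives
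\[
|m_i''(\lambda)-s_i|=\big|\E_{i-1}[\xi_i^2(e^{\lambda\xi_i}-1)]\big|\le qs_i .
\]
In particular $0\le m_i''\le2s_i$ on $[0,1/\eps]$. As $m_i(0)=1$ and $m_i'(0)=0$, we get $0\le m_i'(\lambda)\le2\lambda s_i$ and $1\le m_i(\lambda)\le1+q$. From $\psi_i''=m_i''/m_i-(m_i'/m_i)^2$ it follows that
\[
(1+q)s_i\ge\psi_i''(\lambda)\ge\frac{1-q}{1+q}\,s_i-4\lambda^2s_i^2\ge(1-6q)s_i .
\]
This proves the first condition in \eqref{B}. The second follows from Jensen's inequality, $m_i\ge1$ and (A1):
\[
\E_\lambda\big[|\eta_i|^{2+\rho}\big|\F_{i-1}\big]\le8\,\E_\lambda\big[|\xi_i|^{2+\rho}\big|\F_{i-1}\big]\le8\eps^\rho s_i .
\]
Summing $|\psi_i''(\lambda)-s_i|\le6qs_i$ and using (A2), we find $|\Psi''(\lambda)-1|\le r(\lambda)$. Now \eqref{cum} follows by integration, because $r$ is increasing, $\Psi(0)=\Psi'(0)=0$ and $(\lambda\Psi'-\Psi)'=\lambda\Psi''$.
\end{proof}

The second lemma is Taylor's formula with the weight
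\[
G(z)=\frac1{1+z^2}.
\]

\begin{lemma}\label{taylor}
If $|f|\le M$ and $|f^{(j)}|\le MG$ on $\mathbf R$ for $j=1,2,3$, then for all real $z$ and $h$,
\[
\big|f(z+h)-f(z)-hf'(z)-\tfrac12h^2f''(z)\big|\le CM\,G(z)\,|h|^{2+\rho}.
\]
\end{lemma}

\begin{proof}
If $|h|\le(1+|z|)/2$, then $G\le8G(z)$ between $z$ and $z+h$, so the left side is at most $8MG(z)\min\{h^2,|h|^3\}$. Otherwise $|h|>\frac12$ and $h^2G(z)\ge\frac14$. Each of the four terms is then at most $4Mh^2G(z)\le8MG(z)|h|^{2+\rho}$ in absolute value.
\end{proof}

\section{Proof of Proposition \ref{BE}}\label{secBE}

Let $K\ge1$ be an absolute constant, to be fixed in Step 2. Put
\[
\gamma=\teps+\delta+\theta,\qquad t_*=\delta^2+(2K)^{2/\rho}\eps^2 .
\]
Then $\sqrt{t_*}\le c\gamma$. We may assume that $t_*\le1$ and $2K\theta\le1$, since otherwise $\gamma\ge1/c$ and the claim is trivial. With $\kappa=1/\varphi(4)$, define for $t\ge t_*$
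\[
\beta(t)=K\big(\theta+\eps^\rho t^{-\rho/2}\big),\qquad
A(t)=\frac1{\sqrt t}\bigg(4\sqrt{t_*}+\kappa\int_{t_*}^t\frac{\beta(v)}{\sqrt v}\,dv\bigg),
\]
and
\[
U(y,t)=\Phi(z)+A(t)\varphi(z)+\beta(t)G(z),\qquad z=y/\sqrt t .
\]
The last term will absorb the Taylor remainders for large $|z|$, and the middle term will absorb them for bounded $|z|$. We have
\begin{equation}\label{coef}
0<\beta\le1,\qquad |t\beta'|\le\beta/2,\qquad |t^2\beta''|\le\beta,\qquad 0<A\le4+2\kappa,\qquad tA'+A/2=\kappa\beta .
\end{equation}
The last identity shows that $|tA'|$ and $|t^2A''|$ are also bounded by an absolute constant. Until $K$ is fixed, no constant $C$ depends on it.

\medskip\noindent\textbf{Step 1. Derivatives of $U$.}
Let $L=\partial_t-\frac12\partial_y^2$, so that $L[f(z)]=-(zf'+f'')/(2t)$ for any smooth $f$. Using $zG'=-2G+2G^2$ and $G''=6G^2-8G^3$, we get
\[
L[\Phi(z)]=0,\qquad L[\varphi(z)]=\frac{\varphi}{2t},\qquad L[G(z)]=\frac{G\,(1-2G)^2}t .
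\]
Therefore, by \eqref{coef},
\begin{equation}\label{super}
LU\ge\frac{\beta}t\Big(\kappa\varphi+G\big((1-2G)^2-\tfrac12\big)\Big)\ge\frac{\beta G}{4t}.
\end{equation}
For the last inequality, note that $\kappa\varphi\ge1\ge G$ when $|z|\le4$, and that $(1-2G)^2\ge(15/17)^2>\frac34$ when $|z|\ge4$.

We also have
\begin{equation}\label{deriv}
0\le U\le C,\qquad |\partial_y^jU|\le Ct^{-j/2}G(z)\quad(j=1,2,3),\qquad |\partial_t^2U|\le Ct^{-2}G(z).
\end{equation}
Indeed, each term of $U$ has the form $b(t)f(z)$, where $b$, $tb'$, $t^2b''$ and $f$ are bounded, and $(1+|z|)^j|f^{(j)}|\le CG$ for $j=1,2,3$. This gives the first two bounds. The third follows from
\[
t^2\partial_t^2[b(t)f(z)]=t^2b''f-tb'zf'+\tfrac14b\,(3zf'+z^2f''),
\]
since $b''=0$ when $f=\Phi$, and $f\le CG$ in the other two cases.

\medskip\noindent\textbf{Step 2. The supermartingale.}
Set
\[
t_k=1+\delta^2+t_*-\sum_{i=1}^ks_i,\qquad 0\le k\le n.
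\]
For $k\ge1$ the variable $t_k$ is $\F_{k-1}$-measurable. By (A2), $t_*\le t_n\le3t_*$, and hence $t_k\ge t_*$ for all $k$. Fix $x\in\mathbf R$. We claim that $U(Y_k-x,t_k)$ is a supermartingale.

Given $\F_{k-1}$, write $y=Y_{k-1}-x$, $t=t_k$ and $s=s_k$, so that $t_{k-1}=t+s$. Functions written without arguments are evaluated at $(y,t)$. Apply Lemma \ref{taylor} to $f(z)=U(z\sqrt t,t)$ with $h=\eta_k/\sqrt t$. By $\E_{k-1}\eta_k=0$, \eqref{deriv} and \eqref{B},
\begin{align}
\E_{k-1}U(y+\eta_k,t)&\le U+\tfrac12\partial_y^2U\;\E_{k-1}\eta_k^2+Ct^{-1-\rho/2}G\;\E_{k-1}|\eta_k|^{2+\rho}\notag\\
&\le U+\frac s2\,\partial_y^2U+\frac CK\,\frac{s\beta G}t .\label{space}
\end{align}
Next, the bound $t^{-2}G(y/\sqrt t)=1/(t(t+y^2))$ in \eqref{deriv} decreases in $t$, and $s/t\le\eps^2/t\le(\eps^2/t)^{\rho/2}\le\beta/K$. Taylor's formula in time therefore gives
\begin{equation}\label{time}
U(y,t+s)\ge U+s\,\partial_tU-\frac{Cs^2G}{t^2}\ge U+s\,\partial_tU-\frac CK\,\frac{s\beta G}t .
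\end{equation}
Subtracting \eqref{time} from \eqref{space} and using \eqref{super}, we obtain
\[
\E_{k-1}U(y+\eta_k,t)-U(y,t+s)\le\Big(\frac CK-\frac14\Big)\frac{s\beta G}t .
\]
The choice $K=\max\{1,4C\}$ proves the claim.

\medskip\noindent\textbf{Step 3. Final and initial values.}
Since $t_n\le3t_*$, we have $A(t_n)\ge4/\sqrt3>2$. By \eqref{mills}, $U(y,t_n)\ge\mathbf 1_{\{y\ge0\}}$ for all $y$. Also $1\le t_0\le1+2t_*\le3$, and $|\partial_t\Phi(-x/\sqrt t)|\le1$ for $t\ge1$. Hence
\[
\PP(Y_n\ge x)\le\E\,U(Y_n-x,t_n)\le U(-x,t_0)\le\Q(x)+2t_*+A(t_0)+\beta(t_0).
\]
Here $t_*\le\sqrt{t_*}\le c\gamma$ and $\beta(t_0)\le K(\theta+\eps^\rho)\le c\gamma$, while
\[
A(t_0)\le4\sqrt{t_*}+\kappa K\int_{\eps^2}^3\big(\theta v^{-1/2}+\eps^\rho v^{-(1+\rho)/2}\big)\,dv\le c\gamma .
\]
This integral is the only source of the factor $|\ln\eps|$ when $\rho=1$.

We have shown that $\PP(Y_n\ge x)\le\Q(x)+c\gamma$ for all $x$. The $-\eta_i$ satisfy the same hypotheses, so also $\PP(Y_n\le x)\le\Phi(x)+c\gamma$ for all $x$. Taking complements, we obtain the proposition for open and closed half-lines. Taking differences, we obtain it for all intervals. \qed

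\section{Proof of Theorem \ref{thm}}\label{secMD}

By the choice of $\alpha$, we have $r(\lambda)\le\frac12$ for $0\le\lambda\le20\alpha/\eps$. Fix $0\le x\le\alpha/\eps$ and put
\[
r=r(2x),\qquad \Delta=c_1(\teps+\delta+r),\qquad R=x^2r+(1+x)\Delta .
\]
Since $(1+x)x^\rho\le2+2x^{2+\rho}$, the quantity $R$ is bounded by the right side of \eqref{result}. It is therefore enough to prove that $|\ln(\PP(X_n>x)/\Q(x))|\le cR$. Note that $r\le\Delta$, so $(1+x)xr\le R$.

For $0\le\lambda\le2x$, the change of measure gives
\[
\PP(X_n>x)=\E_\lambda\Big[e^{\Psi(\lambda)-\lambda\Psi'(\lambda)-\lambda Y_n}\,\mathbf 1_{\{Y_n>x-\Psi'(\lambda)\}}\Big].
\]
Take $\lambda_-=x/(1+r)$ and $\lambda_+=x/(1-r)$, both in $[0,2x]$. By \eqref{cum}, $\Psi'(\lambda_-)\le x\le\Psi'(\lambda_+)$, and
\begin{equation}\label{sandwich}
e^{-2rx^2}J(\lambda_+)\le\PP(X_n>x)\le e^{2rx^2}J(\lambda_-),
\end{equation}
where
\[
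J(\lambda)=e^{-\lambda^2/2}\,\E_\lambda\big[e^{-\lambda Y_n}\mathbf 1_{\{Y_n>0\}}\big]=e^{-\lambda^2/2}\int_0^1\PP_\lambda(Y_n\in I_v)\,dv,\qquad I_v=\{y>0:e^{-\lambda y}>v\}.
\]
Each $I_v$ is an interval with left endpoint $0$. By Lemma \ref{tilt} and Proposition \ref{BE},
\begin{equation}\label{close}
\big|\PP_\lambda(Y_n\in I_v)-\PP(\N\in I_v)\big|\le\Delta,\qquad 0\le\lambda\le2x .
\end{equation}
The Gaussian counterpart of $J$ is explicit: for $b\ge0$,
\begin{equation}\label{gauss}
e^{-\lambda^2/2}\int_0^1\PP(\N\in I_v,\ \N>b)\,dv=\int_b^\infty\varphi(y+\lambda)\,dy=\Q(\lambda+b).
\end{equation}
Finally, the first inequality in \eqref{mills} implies
\begin{equation}\label{lip}
0\le\ln\Q(z)-\ln\Q(z')\le(1+z')(z'-z),\qquad 0\le z\le z'.
\end{equation}

\subsection{Proof of the upper bound}

By \eqref{close}, \eqref{gauss} with $b=0$, and \eqref{mills},
\[
J(\lambda_-)\le\Q(\lambda_-)+\Delta e^{-\lambda_-^2/2}\le\Q(\lambda_-)\big(1+3(1+x)\Delta\big).
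\]
Since $0\le x-\lambda_-\le rx$, the inequalities \eqref{sandwich} and \eqref{lip} give
\[
\ln\frac{\PP(X_n>x)}{\Q(x)}\le2rx^2+3(1+x)\Delta+(1+x)xr\le4R .
\]

\subsection{Proof of the lower bound}

Suppose first that $\Delta\le\frac15$. Then $\PP(0<\N\le5\Delta)\ge5\Delta\varphi(1)\ge\Delta$, so \eqref{close} implies
\[
\PP_\lambda(Y_n\in I_v)\ge\big(\PP(\N\in I_v)-\Delta\big)^+\ge\PP(\N\in I_v,\ \N>5\Delta).
\]
By \eqref{gauss}, $J(\lambda_+)\ge\Q(\lambda_++5\Delta)$. Since $0\le\lambda_+-x\le2rx$ and $\lambda_++5\Delta\le2x+1$, the inequalities \eqref{sandwich} and \eqref{lip} give
\[
\ln\frac{\PP(X_n>x)}{\Q(x)}\ge-2rx^2-2(1+x)(2rx+5\Delta)\ge-16R .
\]

Suppose now that $\Delta>\frac15$, which can happen because $\eps$ and $\delta$ are not assumed small. Then $1+x^2\le cR$. For $x\le1$ this is clear. For $x\ge1$, each of $\teps^{\,2}$, $\delta^2$ and $r^2$ is at most $r$, so $\frac1{25}<\Delta^2\le9c_1^2r$ and $x^2\le cx^2r$.

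A crude bound is therefore enough, and the Paley--Zygmund argument provides one. Since $\E e^{\mu X_n-\Psi(\mu)}=1$, the first inequality in \eqref{cum} yields
\[
e^{\mu^2/4}\le\E e^{\mu X_n}\le e^{3\mu^2/4},\qquad 0\le\mu\le20\alpha/\eps .
\]
Take $\lambda=8x+\alpha$, so that $2\lambda\le20\alpha/\eps$ and $\lambda x\le\lambda^2/8$. By the Cauchy--Schwarz inequality,
\[
e^{\lambda^2/4}\le e^{\lambda x}+\E\big[e^{\lambda X_n}\mathbf 1_{\{X_n>x\}}\big]\le e^{\lambda^2/8}+e^{3\lambda^2/2}\,\PP(X_n>x)^{1/2}.
\]
As $e^{\lambda^2/4}-e^{\lambda^2/8}\ge\lambda^2/8\ge\alpha^2/8$, we conclude that
\[
\frac{\PP(X_n>x)}{\Q(x)}\ge\PP(X_n>x)\ge\frac{\alpha^4}{64}\,e^{-3\lambda^2}\ge e^{-c(1+x^2)}\ge e^{-cR}.
\]
Theorem \ref{thm} is proved. \qed

\end{document}
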